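\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}

\title{Hereditary graph classes closed under Hellification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The injective hull $\calH(G)$ of a graph $G$ is the smallest Helly graph having $G$ as an isometric subgraph. A graph class is closed under Hellification if it contains the injective hull of each of its members. Guarnera, Dragan, and Leitert proved this for chordal, square-chordal, and distance-hereditary graphs.
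We characterize all hereditary classes with this property. Apart from the class of all graphs, they are exactly the classes that contain no cycle of length seven or more and are closed under one explicit one-vertex extension. The number seven is best possible.
Using this criterion, we show that AT-free graphs are closed under Hellification, and that $F$-free graphs are closed if and only if $F$ is an induced subgraph of $P_5$.
For every $k$, we also prove closure for the graphs whose $k$th power is chordal and for those whose $k$th power is a cocomparability graph.
Finally, the hull of a square-chordal graph with $n$ vertices and $m$ edges has at most $2n$ vertices and can be built in $O(nm)$ time, whereas the hull of a permutation graph can have at least $2^{n/4}$ vertices. These results answer all the open questions of Guarnera, Dragan, and Leitert.
\end{abstract}

\section{Introduction}

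In a \emph{Helly graph}, disks that meet in pairs always share a vertex. Every graph $G$ is an isometric subgraph of a unique smallest Helly graph, its \emph{injective hull} $\calH(G)$~\cite{Isbell,Dress,HellyGroups}. The largest distance from a vertex of $\calH(G)$ to $V(G)$ is the \emph{Helly-gap} $\alpha(G)$. It governs the error made when results on eccentricities are transferred from Helly graphs to $G$~\cite{DG}. For such transfers one would like to know which properties of $G$ survive in $\calH(G)$, and how large $\calH(G)$ is.

Guarnera, Dragan, and Leitert~\cite{GDL} call a class $\calC$ \emph{closed under Hellification} if $\calH(G)\in\calC$ for every $G\in\calC$. They proved that chordal, square-chordal, and distance-hereditary graphs are closed and that permutation graphs are not. They also computed hulls of distance-hereditary graphs in linear time, and found split, cocomparability, and bipartite graphs with exponentially large hulls. The $\delta$-hyperbolic graphs are closed as well~\cite{Lang,GDL}, while Dragan and Ducoffe~\cite{DD} showed that the $\alpha_1$-metric graphs are not. The following questions were left open in~\cite{GDL}. Are AT-free graphs and cocomparability graphs closed? Does some AT-free graph attain the bound $\alpha(G)\le2$ of~\cite{DG}? Can hulls of square-chordal graphs and of permutation graphs be constructed efficiently? We know of no earlier answer to any of them.

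These closure results treat one class at a time. Our main result, Theorem~\ref{thm:main}, treats all hereditary classes at once. Let $S$ be a maximal set of vertices of $G$ with pairwise distances at most two, and suppose that no closed neighborhood contains $S$. Write $G_S$ for the graph obtained by adding a vertex with neighborhood $S$. We prove the following.
\begin{quote}
\emph{A hereditary class other than the class of all graphs is closed under Hellification if and only if it contains no cycle $C_k$ with $k\ge7$ and is closed under the extension $G\mapsto G_S$.}
\end{quote}
So, although the hull may be exponentially large, it is enough to examine one new vertex.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|c}
Class & Known from~\cite{GDL} & This paper\\ \hline
Any hereditary class & & closure characterized\\
$F$-free & & closed iff $F$ is induced in $P_5$\\
AT-free & closure open & closed, $\alpha(G)\le 1$\\
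Cocomparability & closure open & closed\\
$G^k$ chordal & closed for $k=1,2$ & closed for all $k$\\
$k$-Chordal & closed for $k=3$ & not closed for $k\ge4$\\
Square-chordal & construction open & at most $2n$ vertices, $O(nm)$ time\\
Permutation & construction open & can have $\ge 2^{n/4}$ vertices
\end{tabular}
\caption{Earlier and new results on $\calH(G)$. Here $n=|V(G)|$ and $m=|E(G)|$.}\label{tab}
\end{table}

Table~\ref{tab} lists our results. Sections~\ref{sec:prelim} and~\ref{sec:hulls} collect the basic tools. Section~\ref{sec:hereditary} proves the characterization and shows that seven cannot be replaced by six. It also shows that closure is decidable for classes given by finitely many forbidden induced subgraphs. The criterion is applied to AT-free graphs in Section~\ref{sec:AT} and to classes with one forbidden induced subgraph in Section~\ref{sec:F}. Section~\ref{sec:powers} deals with classes defined through graph powers, which need not be hereditary. Sections~\ref{sec:square} and~\ref{sec:perm} settle the two algorithmic questions.

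\section{Preliminaries}\label{sec:prelim}

Graphs are simple, finite, and connected, with two exceptions: a forbidden induced subgraph may be disconnected, and Section~\ref{sec:sufficient} uses an infinite graph. We write $d(x,y)$ or $d_G(x,y)$ for distance, $d(A,B)$ for the least distance between two vertex sets, $D(v,r)$ for the disk $\{x: d(v,x)\le r\}$, and $N[v]=D(v,1)$. Note that
\[
d\bigl(D(x,r),D(y,s)\bigr)=\max\{0,\ d(x,y)-r-s\}.
\]
The power $G^k$ joins distinct vertices whose distance in $G$ is at most $k$. The path and the cycle on $k$ vertices are $P_k$ and $C_k$, and $+$ denotes disjoint union. A graph is \emph{$F$-free} if it has no induced copy of $F$. It is \emph{$k$-chordal} if it has no induced cycle longer than $k$, \emph{chordal} if it is $3$-chordal, and \emph{square-chordal} if its square is chordal. A class is \emph{hereditary} if it is closed under isomorphism and connected induced subgraphs, and \emph{proper} if it omits some graph.

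Following~\cite{GDL}, a \emph{2-set} is a set of vertices with pairwise distances at most two. A vertex $v$ \emph{suspends} a set $S$ if $S\subseteq N[v]$, and $S$ is \emph{unsuspended} if there is no such $v$. For a 2-set $S$, let $G_S$ be $G$ together with a new vertex whose neighborhood is $S$. The new vertex creates no shortcut, so $G$ is isometric in $G_S$.

Let $S$ be an inclusion-maximal 2-set and let $p\notin S$. By maximality some $t\in S$ has $d(t,p)\ge3$, that is, $N[t]\cap N[p]=\emptyset$. We call any such $t$ a \emph{witness} of $p$.

\begin{lemma}\label{lem:witness}
Let $S$ be a maximal 2-set of $G$, and let $p,q\notin S$ have witnesses $t,t'$, respectively.
\begin{enumerate}[(a),nosep]
\item The set $(S\setminus N[p])\cup N[t]$ lies in a single component of $G-N[p]$, denoted by $C(p)$.
\item There is a vertex $u\in N[t]\cap N[t']$, and every such vertex lies outside $N[p]\cup N[q]$.
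\end{enumerate}
\end{lemma}
\begin{proof}
The set $N[t]$ is connected, avoids $N[p]$, and meets $N[s]$ for every $s\in S$. The same holds for $t'$ and $q$. Both claims follow.
\end{proof}

We use the following standard facts on chordal graphs.

\begin{proposition}[\cite{Gavril,BlairPeyton}]\label{prop:chordal}
A graph is chordal if and only if it is an intersection graph of subtrees of a tree. A chordal graph on $n$ vertices has at most $n$ maximal cliques. They are the nodes of a \emph{clique tree}, computable in linear time, in which the nodes containing any given vertex form a subtree. Pairwise intersecting subtrees of a tree have a common node.
\end{proposition}

\section{Injective hulls}\label{sec:hulls}

We use the usual model of $H=\calH(G)$~\cite{Dress,HellyGroups}. Its vertices are the functions $f\colon V(G)\to\mathbb{Z}_{\ge0}$ such that
\begin{align}
&f(x)+f(y)\ge d(x,y)\quad\text{for all }x,y,\label{eq:feasible}\\
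&\text{for each $x$ there is a $y$ with } f(x)+f(y)=d(x,y).\label{eq:tight}
\end{align}
The graph $H$ is finite and Helly, and $d_H(f,g)=\max_x|f(x)-g(x)|$. A vertex $z$ of $G$ is identified with the function $d(z,\cdot)$, and then $d_H(f,z)=f(z)$. These vertices are \emph{real}. The others, which are everywhere positive, are \emph{Helly vertices}.

For $f\in V(H)$, put $\calD_f=\{D_G(x,f(x)):x\in V(G)\}$. By~\eqref{eq:feasible}, these disks pairwise intersect. The next formula goes back to Dress~\cite{Dress}.

\begin{lemma}\label{lem:distance}
For all $f,g\in V(H)$,
\[
d_H(f,g)=\max_x\bigl(g(x)-f(x)\bigr)=\max_{x,y}\bigl(d(x,y)-f(x)-g(y)\bigr)=\max_{A\in\calD_f,\,B\in\calD_g}d(A,B).
\]
\end{lemma}
\begin{proof}
Conditions \eqref{eq:feasible} and \eqref{eq:tight} say that $g(x)=\max_y(d(x,y)-g(y))$. So the first two maxima agree. The second is symmetric in $f$ and $g$, so both equal $\max_x|f(x)-g(x)|$. Being nonnegative, they also equal the third.
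\end{proof}

\begin{lemma}\label{lem:induced}
If $S$ is an unsuspended maximal 2-set of $G$, then $G_S$ is an induced subgraph of $\calH(G)$.
\end{lemma}
\begin{proof}
By the Helly property, some vertex of $\calH(G)$ suspends $S$, and this vertex is not real. Its real neighbors form a 2-set containing $S$, so they form exactly $S$.
\end{proof}

In some graphs the suspended maximal 2-sets give Helly vertices too.

\begin{lemma}\label{lem:three}
Let every vertex of $G$ have eccentricity three. For each maximal 2-set $S$ there is a Helly vertex $f_S$ whose set of real neighbors is $S$, and the vertices $f_S$ are pairwise adjacent.
\end{lemma}
\begin{proof}
Let $f_S$ be $1$ on $S$ and $2$ elsewhere. Then \eqref{eq:feasible} holds. In \eqref{eq:tight}, take for $y$ a witness of $x$ if $x\notin S$, and any vertex at distance three from $x$ if $x\in S$. Two distinct functions of this form are at distance one.
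\end{proof}

\section{Hereditary classes}\label{sec:hereditary}

\subsection{Cycles of length at least seven generate all graphs}

We show that, starting from any $C_k$ with $k\ge7$, every graph is reached by repeatedly taking hulls and connected induced subgraphs. The continuous tight spans of cycles were described by Goodman and Moulton~\cite{GM} and by Suter~\cite{Suter}. We need only a few integer points, which we exhibit directly.

\begin{lemma}\label{lem:universal}
Every graph $F$ on $n$ vertices is an induced subgraph of $\calH(C_{4n})$.
\end{lemma}
\begin{proof}
Let $V(F)=\{0,\dots,n-1\}$ and $V(C_{4n})=\mathbb{Z}_{4n}$. For $i,j\in V(F)$, set $f_i(2j+1)=n$ and
\[
f_i(2j)=\begin{cases}n-1&\text{if }j=i,\\ n&\text{if }ij\in E(F),\\ n+1&\text{otherwise.}\end{cases}
\]
Extend $f_i$ by $f_i(x+2n)=2n-f_i(x)$, so that \eqref{eq:tight} holds. As $f_i$ equals $n$ at every odd vertex, it changes by at most one along each edge. Hence
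\[
f_i(x)+f_i(y)=2n+f_i(x)-f_i(y+2n)\ge 2n-d(x,y+2n)=d(x,y),
\]
and $f_i$ is a vertex of the hull. The functions $f_i$ are distinct. Moreover, $f_i$ and $f_j$ differ by two somewhere exactly when $i$ and $j$ are distinct and nonadjacent in $F$.
\end{proof}

\begin{lemma}\label{lem:grow}
For $k\ge8$, the graph $\calH(C_k)$ contains an induced $C_{k+1}$.
\end{lemma}
\begin{proof}
Let $V(C_k)=\mathbb{Z}_k$ and $\ell=\lfloor k/2\rfloor\ge4$. Consider the disks
\[
D(0,1),\qquad D(1,1),\qquad D(\ell-1,\ell-2),\qquad D(2-\ell,\ell-2).
\]
Each of the first two centers is within distance $\ell-1$ of each of the last two. Also $d(\ell-1,2-\ell)\le k-(2\ell-3)\le4\le2\ell-4$. So the disks pairwise intersect, and the corresponding disks of the hull have a common vertex $f$.

Since $d(-1,\ell-1)=d(2,2-\ell)=\ell$, we have $f(-1)\ge2$ and $f(2)\ge2$. Therefore $f(0)=f(1)=1$. Every remaining vertex $x$ of the cycle is at distance at least three from $0$ or from $1$, so $f(x)\ge2$. Thus $f$ is a Helly vertex whose real neighbors are $0$ and $1$. The rotated function $f'(x)=f(x-1)$ is a Helly vertex with real neighbors $1$ and $2$. It is adjacent to $f$, because $f$ changes by at most one along each edge. Now $0,f,f',2,3,\dots,k-1$ is an induced cycle.
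\end{proof}

For the seven-cycle we use three rounds of Hellification.

\begin{lemma}\label{lem:seven}
There are connected induced subgraphs $G_1$ of $\calH(C_7)$ and $G_2$ of $\calH(G_1)$ such that $\calH(G_2)$ contains an induced $C_8$.
\end{lemma}
\begin{proof}
Let $V(C_7)=\mathbb{Z}_7$, and call two vertices \emph{far} if their distance is at least three. A far pair of a graph stays far in every connected induced subgraph of its hull that contains the pair. In particular, $i$ will always be far from $i+3$ and $i+4$. We apply Lemma~\ref{lem:three} three times.

\emph{Round 1.} The sets $\{6,0,1\}$ and $\{4,5,6\}$ are maximal 2-sets of $C_7$. Let $G_1$ consist of $C_7$ and the corresponding Helly vertices $a$ and $b$. In $G_1$,
\[
N[a]=\{6,0,1,a,b\},\qquad N[b]=\{4,5,6,a,b\}.
\]
The first set misses $N[3]=\{2,3,4\}$ and the second misses $N[2]=\{1,2,3\}$. So $a$ is far from $3$, and $b$ is far from $2$. All eccentricities in $G_1$ equal three.

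\emph{Round 2.} The set $\{3,4,5,b\}$ is a 2-set of $G_1$. It is maximal, since $0,6,a$ are far from $3$, and $1,2$ are far from $5$. The 2-set $\{1,2,3\}$ is maximal too, since $0,6,a$ are far from $3$, the vertices $4,5$ are far from $1$, and $b$ is far from $2$. Let $G_2$ consist of $G_1$ and the corresponding Helly vertices $c$ and $e$. In $G_2$,
\[
N[c]=\{3,4,5,b,c,e\},\qquad N[e]=\{1,2,3,c,e\}.
\]
The first set misses $N[0]=\{6,0,1,a\}$ and the second misses $N[6]=\{5,6,0,a,b\}$. So $c$ is far from $0$, and $e$ is far from $6$. The vertices $a,b,c,e$ form a path, and each has three consecutive neighbors on the cycle. Hence all eccentricities in $G_2$ equal three.

\emph{Round 3.} The set $\{0,1,b,e\}$ is a 2-set of $G_2$: its nonadjacent pairs $0b$, $1b$, $0e$, $be$ have the common neighbors $6$, $a$, $1$, $c$, respectively. A maximal 2-set containing it excludes $2$ (far from $b$), $6$ (far from $e$), and $3,4,5$ (far from $0$ or $1$). This gives a Helly vertex $f$ whose neighbors on the cycle are exactly $0$ and $1$.

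Likewise $\{1,2,a,c\}$ is a 2-set: the pairs $2a$, $1c$, $2c$, $ac$ have the common neighbors $1$, $e$, $3$, $b$. A maximal 2-set containing it excludes $3$ (far from $a$), $0$ (far from $c$), and $4,5,6$ (far from $1$ or $2$). This gives a Helly vertex $f'$, adjacent to $f$, whose neighbors on the cycle are exactly $1$ and $2$. The cycle $0,f,f',2,3,4,5,6$ is induced.
\end{proof}

\subsection{The characterization}\label{sec:sufficient}

For the other direction, we show that unit disks control the Helly property once long induced cycles are absent. The next lemma is closely related to two known results. Bandelt and Pesch~\cite{BP} proved that pseudo-modular neighborhood-Helly graphs are Helly, and Chalopin, Chepoi, Hirai, and Osajda~\cite{CCHO} gave a topological local-to-global characterization of Helly graphs. Steps 2 and 3 below are versions of results in~\cite{BM,BP}. We give a full proof, since we need the statement for graphs that are not locally finite.

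\begin{lemma}\label{lem:local}
Let $X$ be a connected, possibly infinite, $6$-chordal graph in which every finite 2-set is suspended. Then every finite family of pairwise intersecting disks of $X$ has a common vertex.
\end{lemma}
\begin{proof}
\emph{Step 1. For $k\ge1$, every finite nonempty 2-set $S\subseteq D(u,k)$ is suspended by a vertex of $D(u,k-1)$.}

We use induction on $k$ and then on $|S|$. For $k=1$ take $u$, and for $k=2$ suspend the 2-set $S\cup\{u\}$. Let $k\ge3$. It suffices to find
\begin{equation}\label{eq:pair}
x_1,x_2\in D(u,k-1)\quad\text{with}\quad d(x_1,x_2)\le2\quad\text{and}\quad S\subseteq N[x_1]\cup N[x_2].
\end{equation}
Indeed, by induction some $y\in D(u,k-2)$ then suspends $\{x_1,x_2\}$. The set $S\cup\{y\}$ is a 2-set, and any vertex suspending it is as required.

The case $|S|=1$ is clear. If $S$ has three distinct elements $s_1,s_2,s_3$, let $x_i\in D(u,k-1)$ suspend $S\setminus\{s_i\}$ for $i=1,2$. Both lie in $N[s_3]$, so \eqref{eq:pair} holds.

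Now let $S=\{v,w\}$ and choose $z\in N[v]\cap N[w]$. We may assume $d(u,z)\ge k$. Put $v'=v$ if $v\in D(u,k-1)$, and otherwise let $v'$ be a neighbor of $v$ in $D(u,k-1)$. Define $w'$ in the same way. Then $d(u,v')=d(u,w')=k-1$. If $d(v',w')\le2$, we have \eqref{eq:pair}. So suppose $d(v',w')\ge3$.

Let $P$ be a shortest $(v',w')$-path among those with inner vertices in $\{v,z,w\}\setminus D(u,k-1)$. Let $Q$ be a shortest one among those with inner vertices in $D(u,k-2)$. No inner vertex of $P$ is adjacent to an inner vertex of $Q$, so $P\cup Q$ is an induced cycle. As $X$ is $6$-chordal, both paths have length three, say $P=v'abw'$ and $Q=v'cc'w'$. Since $d(v',w')\ge3$, we have $a\ne w$ and $b\ne v$. Thus $a=v$ or $b=w$, and by symmetry we assume $a=v$. The hexagon shows that $\{v,c,w'\}$ is a 2-set. A vertex $x$ suspending it lies in $D(u,k-1)$, and the pair $x,w'$ satisfies \eqref{eq:pair}.

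\smallskip
\emph{Step 2. Three pairwise intersecting disks $D(a,r_a)$, $D(b,r_b)$, $D(c,r_c)$ have a common vertex.}

Let $L=r_b+r_c$. Among the sequences $b=w_0,\dots,w_L=c$ whose consecutive terms are equal or adjacent, choose one that minimizes the sum of the numbers $h_i=d(a,w_i)$. If $0<i<L$ and $h_i>0$, then $h_i<\max\{h_{i-1},h_{i+1}\}$. Otherwise Step~1, applied to $\{w_{i-1},w_{i+1}\}\subseteq D(a,h_i)$, would give a better choice of $w_i$. Consequently, from any index with $h_i>0$, the sequence $h$ rises by one at every step up to one of its two ends. So $h_{r_b}$ equals $0$, $d(a,b)-r_b$, or $d(a,c)-r_c$. Each of these is at most $r_a$, and $w_{r_b}$ lies in all three disks.

\smallskip
\emph{Step 3. Pairwise intersecting disks $D_i=D(v_i,r_i)$, $1\le i\le \ell$, have a common vertex.}

We use induction on $\ell$, and may assume that $\ell\ge2$ and all radii are positive. Let $z$ be a vertex of $D_1\cap\dots\cap D_{\ell-1}$ closest to $v_\ell$. Suppose that $d(z,v_\ell)=\rho+1$ with $\rho\ge r_\ell$. For each $i<\ell$, Step~2 gives a vertex $y_i\in D_i\cap D(v_\ell,\rho)\cap N[z]$, and Step~1 gives $x_i\in D(v_i,r_i-1)$ suspending $\{z,y_i\}$. Step~1 also gives $x_\ell\in D(v_\ell,\rho-1)$ suspending $\{y_1,\dots,y_{\ell-1}\}$. Then $\{x_1,\dots,x_\ell\}$ is a 2-set. A vertex suspending it lies in $D_1\cap\dots\cap D_{\ell-1}\cap D(v_\ell,\rho)$, contrary to the choice of $z$.
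\end{proof}

\begin{theorem}\label{thm:main}
A proper hereditary class $\calC$ is closed under Hellification if and only if
\begin{enumerate}[(i),nosep]
\item every graph in $\calC$ is $6$-chordal, and
\item $G_S\in\calC$ whenever $G\in\calC$ and $S$ is an unsuspended maximal 2-set of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\calC$ be closed under Hellification. Lemma~\ref{lem:induced} gives (ii). If (i) fails, then $C_k\in\calC$ for some $k\ge7$. By Lemmas~\ref{lem:seven} and~\ref{lem:grow}, $\calC$ contains all longer cycles. By Lemma~\ref{lem:universal}, it contains all sufficiently large graphs. Being hereditary, it contains all graphs, a contradiction.

Conversely, assume (i) and (ii), and let $G\in\calC$. We build a chain $G=X_0\subseteq X_1\subseteq\cdots$ of finite graphs in $\calC$, each isometric in the next. To obtain $X_{j+1}$, start from $X_j$ and go through the finitely many 2-sets of $X_j$. Whenever the current one is unsuspended in the current graph, extend it to a maximal 2-set $S$ of that graph and add a vertex with neighborhood $S$. The set $S$ is unsuspended too, so by (ii) we stay in $\calC$.

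Let $X=\bigcup_jX_j$. Every $X_j$ is isometric in $X$, and every finite vertex set lies in some $X_j$. Hence $X$ is $6$-chordal and all its finite 2-sets are suspended, so Lemma~\ref{lem:local} applies.

Put $H=\calH(G)$. We extend the identity on $V(G)$ to a map $\varphi\colon V(H)\to V(X)$ that does not increase distances, one vertex at a time. For the next vertex $f$, the disks $D_X(\varphi(g),d_H(f,g))$, over the vertices $g$ already mapped, pairwise intersect. Let $\varphi(f)$ be a common vertex.

Given $f,g\in V(H)$, Lemma~\ref{lem:distance} provides $x,y\in V(G)$ with
\[
f(x)+d_H(f,g)+g(y)=d_G(x,y)=d_X(x,y)\le f(x)+d_X(\varphi(f),\varphi(g))+g(y).
\]
So $\varphi$ preserves distances. Its image is finite, and therefore $H$ is isomorphic to an induced subgraph of some $X_j$. Thus $H\in\calC$.
\end{proof}

Condition (i) does not follow from (ii), since paths and cycles of length at least seven have no unsuspended 2-sets. By (i), perfect, planar, circle, circular-arc, comparability, claw-free, and even-hole-free graphs all fail to be closed under Hellification.

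\begin{corollary}\label{cor:largest}
There is a unique largest proper hereditary class closed under Hellification.
\end{corollary}
\begin{proof}
The union of all such classes is hereditary and closed under Hellification, and it omits $C_7$.
\end{proof}

\begin{corollary}\label{cor:decide}
Given a finite nonempty set $\calF$ of graphs, it is decidable whether the class of graphs with no induced subgraph in $\calF$ is closed under Hellification.
\end{corollary}
\begin{proof}
Let the members of $\calF$ have at most $h$ vertices. All cycles of length at least $2h$ have the same induced subgraphs on at most $h$ vertices, so (i) is a finite test. If (i) holds, then some member of $\calF$ is an induced subgraph of $P_{2h}$, so shortest paths in the class have fewer than $2h$ vertices. We show that (ii) then needs to be tested only on graphs with at most $4h^3$ vertices.

Suppose that $G$ and $S$ violate (ii). The new vertex and some set $Y\subseteq V(G)$ induce a member $F$ of $\calF$. For $y\in Y\setminus S$, let $t_y$ be a witness of $y$. For $y\in Y\cap S$, choose $t_y\in S\setminus N[y]$. Let $G'$ be induced by the union of one shortest path for each pair of vertices of $Y\cup\{t_y:y\in Y\}$. It has at most $4h^3$ vertices. Extend $(Y\cap S)\cup\{t_y:y\in Y\}$ to a maximal 2-set $S'$ of $G'$. The witnesses ensure that $S'\cap Y=S\cap Y$, so $G'_{S'}$ contains $F$. If some $z$ suspended $S'$ in $G'$, then $N_{G'}[z]=S'$ by maximality, and $z\notin Y$ by the choice of the $t_y$. Then $Y\cup\{z\}$ would induce $F$ in $G$. So $G'$ and $S'$ also violate (ii).
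\end{proof}

\subsection{The six-cycle}

The bound in Theorem~\ref{thm:main}(i) cannot be lowered.

\begin{theorem}\label{thm:six}
Some proper hereditary class closed under Hellification contains $C_6$.
\end{theorem}
\begin{proof}
Let $\calK$ consist of the graphs whose vertex set has a partition $W\cup K$ of the following kind. Each $w\in W$ has a label in $\mathbb{Z}_6$, and distinct vertices of $W$ are adjacent exactly when their labels differ by $0$ or $\pm1$. The set $K$ is a clique. Each $v\in K$ has a set $\tau(v)\subseteq\mathbb{Z}_6$ containing exactly one element of every opposite pair $\{i,i+3\}$, and $v$ is adjacent to exactly those vertices of $W$ whose labels lie in $\tau(v)$.

The class $\calK$ is hereditary and contains $C_6$. Vertices with equal labels have equal closed neighborhoods. If $x$ and $y$ have opposite labels, then $N[x]$ and $N[y]$ partition the vertex set.

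We check (i). An induced cycle of length at least seven has at most two vertices in $K$. Its other vertices have distinct labels and do not use all six. So it has exactly two vertices in $K$ and uses five labels, which include two opposite pairs. Each of its vertices in $K$ then has at least three neighbors on the cycle, which is impossible.

We check (ii). Let $G\in\calK$, choose a partition with $|K|$ minimum, and let $S$ be an unsuspended maximal 2-set. We claim that $K\subseteq S$. Suppose that $v\in K\setminus S$, and let $t$ be a witness of $v$. Then $t\in W$, say with label $0$, and $t$ has no neighbor in $K$. So $3\in\tau(v')$ for all $v'\in K$. By connectivity, one of the labels $1,5$ occurs, say on a vertex $z$. If the other did not occur, then $S\subseteq D(t,2)=N[z]$, a contradiction. So both occur, and $d(v,t)\ge3$ forces $\tau(v)=\{2,3,4\}$. But then $v$ can be moved to $W$ with label $3$, contrary to minimality. This proves the claim.

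Let $\sigma$ be the set of labels occurring in $S\cap W$. It contains no opposite pair, and by maximality $S$ contains all vertices with labels in $\sigma$. By Lemma~\ref{lem:witness}(b), two vertices with opposite labels cannot both lie outside $S$. So every opposite pair disjoint from $\sigma$ contains a label not used in $G$. Add one such label to $\sigma$ for each of these pairs. Placing the new vertex in $K$, with this set as its $\tau$, shows that $G_S\in\calK$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{AT-free graphs}\label{sec:AT}

Three pairwise nonadjacent vertices form an \emph{asteroidal triple} if deleting the closed neighborhood of any one leaves the other two in the same component. Graphs without such a triple are \emph{AT-free}.

\begin{theorem}\label{thm:AT}
If $G$ is AT-free, then $\calH(G)$ is AT-free.
\end{theorem}
\begin{proof}
Cycles of length at least six have asteroidal triples, so only Theorem~\ref{thm:main}(ii) needs checking. Let $S$ be a maximal 2-set of an AT-free graph $G$, and let $f$ be the new vertex of $G_S$.

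Let $p\in V(G)$. If $p\in S$, deleting the closed neighborhood of $p$ from $G_S$ leaves $G-N[p]$. If $p\notin S$, then by Lemma~\ref{lem:witness}(a) it leaves the components of $G-N[p]$, with $f$ added to $C(p)$. So an asteroidal triple of $G_S$ avoiding $f$ would be one of $G$. An asteroidal triple $\{f,p,q\}$ would give
\begin{equation}\label{eq:AT}
p,q\notin S,\qquad q\in C(p),\qquad p\in C(q),\qquad\text{and a $(p,q)$-path $P$ in }G-S.
\end{equation}
Suppose that \eqref{eq:AT} can be satisfied, and choose $p$, $q$, and $P=p_0\dots p_k$, with $p_0=p$ and $p_k=q$, so that $k$ is minimum. Then $P$ is induced and $k\ge2$. Let $r=p_{k-1}$ and let $t$ be a witness of $r$.

We claim that $P$ avoids $N[t]$. This holds for $p_{k-2},p_{k-1},p_k$, which lie in $N[r]$. Suppose $k\ge3$. Then $r\notin N[p]$ and $r$ is adjacent to $q$, so $r\in C(p)$. The minimality of $k$ gives $p\notin C(r)$. Hence $p_0,\dots,p_{k-3}$ lie in a component of $G-N[r]$ other than $C(r)$. As $N[t]\subseteq C(r)$, the claim follows.

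In particular, $t\in S\setminus(N[p]\cup N[q])$, so $t\in C(p)\cap C(q)$. Thus $\{t,p,q\}$ is an asteroidal triple of $G$, a contradiction.
\end{proof}

It is proved in~\cite[Section~5]{GDL} that $\alpha(G)\le1$ whenever $\calH(G)$ is AT-free. We obtain the following improvement of the bound in~\cite{DG}. It is attained by $C_4$.

\begin{corollary}
Every AT-free graph has Helly-gap at most one.
\end{corollary}

\section{Graphs with one forbidden induced subgraph}\label{sec:F}

We determine all $F$ for which the $F$-free graphs are closed under Hellification. The main positive case is $F=P_5$, for which we use the following familiar property of $P_5$-free graphs.
\begin{quote}
$(\ast)$ Let $xy$ be an edge, let $Y$ be a connected set avoiding $N[x]\cup N[y]$, and let $a\notin N[x]$ be a neighbor of $y$. If $a$ has a neighbor in $Y$, then $a$ is adjacent to all of $Y$.
\end{quote}
Indeed, otherwise $Y$ contains an edge $bc$ such that $xyabc$ is an induced path.

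\begin{lemma}\label{lem:common}
Let $S$ be a maximal 2-set of a $P_5$-free graph. Adjacent vertices $p,q\notin S$ have the same witnesses.
\end{lemma}
\begin{proof}
Take $t,t',u$ as in Lemma~\ref{lem:witness}, with $t$ any witness of $p$. The set $\{t,u,t'\}$ is connected and avoids $N[p]\cup N[q]$. If $t$ is not a witness of $q$, then $t$ and $q$ have a common neighbor $a$, and $a\notin N[p]$. By $(\ast)$, $a$ is adjacent to $t'$. This contradicts $d(t',q)\ge3$.
\end{proof}

\begin{lemma}\label{lem:P5}
If $G$ is $P_5$-free and $S$ is a maximal 2-set of $G$, then $G_S$ is $P_5$-free.
\end{lemma}
\begin{proof}
Suppose that $G_S$ has an induced $P_5$. It contains the new vertex $f$.

\emph{Case 1. The vertex $f$ is not the middle vertex.} Then $G$ has an induced path $spq$ with $s\in S$ and $p,q\notin S$. Let $t$ be a common witness of $p$ and $q$. We have $d(t,s)=2$. For a common neighbor $a$ of $t$ and $s$, the path $taspq$ is induced in $G$, a contradiction.

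\emph{Case 2. The path is $psfs'q$.} Here $s,s'\in S$ and $p,q\notin S$. Take $t,t',u$ as in Lemma~\ref{lem:witness}. We have $d(t,s)=d(t',s')=2$. Let $a$ be a common neighbor of $t,s$ in $G$, and let $a'$ be one of $t',s'$. Note that $a\notin N[p]$ and $a'\notin N[q]$.

We first show that $t'\notin N[p]$. Otherwise $t'$ is adjacent to $p$, and both lie in one component $Y$ of $G-(N[q]\cup N[s'])$. Consider any vertex outside $N[p]\cup N[q]$ with a neighbor in $Y$. It is not adjacent to $s'$, since $(\ast)$ would make it adjacent to $p$. So it belongs to $Y$. This gives $u\in Y$. Next, $d(t,t')=2$ because $d(t,p)\ge3$. If $t$ were adjacent to $q$, the path $pt'utq$ would be induced. So $t\notin N[p]\cup N[q]$, and $t\in Y$ as well. By $(\ast)$, the vertex $a'$ is now adjacent to both $t$ and $p$, a contradiction. Thus $t'\notin N[p]$, and by symmetry $t\notin N[q]$.

It follows that $t,u,t'$ lie in one component $Z$ of $G-(N[p]\cup N[q])$. Suppose that $s$ has no neighbor in $Z$. By $(\ast)$ applied to the edge $ps$, the vertex $a$ is adjacent to $t'$. Then $a\in N[t]\cap N[t']$, so $a$ is a neighbor of $s$ in $Z$, a contradiction. Hence $s$ has a neighbor in $Z$, and by symmetry so does $s'$. Take a shortest $(s,s')$-path among those with inner vertices in $Z$. Together with $p$ and $q$, it forms an induced path of $G$ on at least five vertices, a contradiction.
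\end{proof}

The next construction supplies negative cases that Theorem~\ref{thm:main}(i) does not detect. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five.

\begin{lemma}\label{lem:gadget}
For each $r\ge3$ there is a weakly chordal $P_{\max\{6,r+1\}}$-free graph whose injective hull contains an induced $P_{r+1}$ and an induced $C_{r+2}$.
\end{lemma}
\begin{proof}
Take a path $z_1\dots z_r$, a clique $\{u,a_1,\dots,a_r\}$, and vertices $t_1,\dots,t_r$. Join $a_i$ to every $z_j$ with $j\ne i$, and join $t_i$ to $u$ and $a_i$.

Delete the vertices $t_i$, then $u$, and then the vertices $a_i$. At the time of its deletion, each has a clique as its neighborhood or has only one non-neighbor. No vertex of a cycle of length at least five, or of its complement, has either property. Only a path remains, so the graph is weakly chordal. The non-neighbors of $a_i$ form an independent set, so $a_i$ lies on no induced $P_6$. Without the $a_i$, the graph is the disjoint union of $P_r$ and a star. This gives the bound on induced paths.

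Let $J$ be a proper subset of $\{1,\dots,r\}$. The set $\{z_j:j\in J\}\cup\{t_i:i\notin J\}$ is a 2-set, so a vertex $h$ of the hull suspends it. As $h\in N[t_i]$ for some $i$, it is not on the path. As $d(t_i,z_i)\ge3$, its neighbors on the path are exactly the $z_j$ with $j\in J$. Take $J=\{1\}$ and $J=\{1,r\}$.
\end{proof}

\begin{corollary}
Weakly chordal graphs are not closed under Hellification. Neither are $k$-chordal graphs, for any $k\ge4$.
\end{corollary}

\begin{theorem}\label{thm:F}
The class of $F$-free graphs is closed under Hellification if and only if $F$ is an induced subgraph of $P_5$.
\end{theorem}
\begin{proof}
Suppose that the class is closed. By Theorem~\ref{thm:main}, $F$ is an induced subgraph of both $C_7$ and $C_8$, and hence of $P_6$. If it is not one of $P_5$, then $F$ is $P_6$, $P_4+P_1$, $P_3+P_2$, or $P_2+2P_1$. Lemma~\ref{lem:gadget} with $r=5$ excludes $P_6$. The cycle $C_6$, on the vertex set $\mathbb{Z}_6$, contains none of the other three. By Lemma~\ref{lem:three}, its hull has pairwise adjacent Helly vertices $h_i$ with real neighbors $i-1,i,i+1$. The set $\{5,h_5,h_1,1,3\}$ induces $P_4+P_1$. The set $\{2,3,4,0,h_0\}$ induces $P_3+P_2$, which contains $P_2+2P_1$. So all four graphs are excluded.

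Conversely, let $F$ be an induced subgraph of $P_5$. Condition (i) of Theorem~\ref{thm:main} holds. Let $S$ be an unsuspended maximal 2-set of an $F$-free graph $G$. Suppose that $G_S$ contains an induced copy of $F$, necessarily through the new vertex $f$.

If $F$ is an induced subgraph of $P_4$, then $G$ has diameter at most two, so $S=V(G)$ and $f$ is universal. Hence $F$ is $P_1$, $P_2$, or $P_3$. Then $G$ is complete and $S$ is suspended, a contradiction. Lemma~\ref{lem:P5} handles $F=P_5$. Three cases remain.

\emph{Case 1. $F=3P_1$.} If the copy is $\{f,p,q\}$, replace $f$ by the vertex $u$ of Lemma~\ref{lem:witness}(b) to get a copy in $G$.

\emph{Case 2. $F=2P_2$.} The edge $pq$ not containing $f$ lies outside $S$. By Lemma~\ref{lem:common}, its ends have a common witness $t$. Any edge of $G$ at $t$ forms an induced $2P_2$ with $pq$.

\emph{Case 3. $F=P_3+P_1$.} If $f$ is the isolated vertex, replace it by a witness of the middle vertex of the $P_3$ to get a copy in $G$. Otherwise the isolated vertex $p$ is outside $S$, and the two vertices of the $P_3$ other than $f$ lie in $C(p)$. The component $C(p)$ is a clique, because $G$ is $F$-free. So these two vertices are adjacent, and one of them, say $y$, is outside $S$. For a witness $t$ of $p$, we have $N[t]\subseteq C(p)\subseteq N[y]$. Hence $S\subseteq D(t,2)\subseteq D(y,2)$, contrary to the maximality of $S$.

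So condition (ii) holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Chordal and cocomparability powers}\label{sec:powers}

A graph is a \emph{cocomparability graph} if there is a strict partial order on its vertices in which distinct vertices are comparable exactly when they are nonadjacent. The chordal part of the next theorem was proved for $k=1,2$ in~\cite{GDL}. The idea of passing from vertices to disks comes from the generalized powers of Brandst\"adt, Dragan, Xiang, and Yan~\cite{BDXY}, which are also used in~\cite{GDL}. We go one step further, from disks to the families $\calD_f$.

\begin{theorem}\label{thm:powers}
Let $k\ge1$ and $H=\calH(G)$. Then $H^k$ is chordal if and only if $G^k$ is chordal, and $H^k$ is a cocomparability graph if and only if $G^k$ is one.
\end{theorem}
\begin{proof}
The graph $G^k$ is an induced subgraph of $H^k$, so both properties pass from $H^k$ to $G^k$.

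Let $G^k$ be the intersection graph of subtrees $T_x$ of a tree. For a disk $A$ of $G$, put $T_A=\bigcup_{x\in A}T_x$. This is a subtree, since $A$ is connected. Moreover, $T_A$ meets $T_B$ exactly when $d(A,B)\le k$. For $f\in V(H)$, the subtrees $T_A$ with $A\in\calD_f$ pairwise intersect, so their intersection $R_f$ is a nonempty subtree. By the Helly property of subtrees, $R_f$ meets $R_g$ exactly when $T_A$ meets $T_B$ for all $A\in\calD_f$ and $B\in\calD_g$. By Lemma~\ref{lem:distance}, this means $d_H(f,g)\le k$. So $H^k$ is chordal.

Now let $<$ be a strict partial order on $V(G)$ in which distinct $x,y$ are comparable exactly when $d(x,y)>k$. For sets, write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$. Let $A$ and $B$ be disks with $d(A,B)>k$. Every vertex of $A$ is comparable with every vertex of $B$. No vertex lies strictly between the two ends of an edge, and $A$ and $B$ are connected. Hence $A<B$ or $B<A$.

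For $f,g\in V(H)$, put $f\prec g$ if $A<B$ for some $A\in\calD_f$ and $B\in\calD_g$. This relation is irreflexive, since the disks of $\calD_f$ pairwise intersect. It is transitive: if $A<B$ and $B'<C$ with $B,B'\in\calD_g$, then a vertex of $B\cap B'$ shows that $A<C$. By Lemma~\ref{lem:distance}, distinct $f,g$ are comparable exactly when $d_H(f,g)>k$. So $H^k$ is a cocomparability graph.
\end{proof}

\begin{corollary}
Cocomparability graphs are closed under Hellification.
\end{corollary}

\section{Computing the injective hull of a square-chordal graph}\label{sec:square}

It was observed in~\cite{GDL} that a chordal square leaves only linearly many maximal 2-sets. The difficulty noted there is that suspending one of them might create another. For square-chordal graphs, the original 2-sets turn out to account for all Helly vertices. For a maximal 2-set $S$, put $g_S(x)=1+d(x,S)$.

\begin{theorem}\label{thm:square}
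Let $G$ be a square-chordal graph with $n\ge2$ vertices and $m$ edges. The Helly vertices of $\calH(G)$ are exactly the functions $g_S$, where $S$ is an unsuspended maximal 2-set. The hull has at most $2n$ vertices and can be constructed in $O(nm)$ time.
\end{theorem}
\begin{proof}
Let $T$ be a clique tree of $G^2$. Its nodes are the maximal 2-sets of $G$. For a disk $A$, the nodes meeting $A$ form a subtree $T_A$, and $T_A$ meets $T_B$ whenever $d(A,B)\le2$.

Let $f$ be a Helly vertex. By \eqref{eq:feasible}, the disks $D(x,f(x)-1)$ are pairwise at distance at most two. So one node $S$ meets all of them, which means that $g_S\le f$. The function $g_S$ satisfies \eqref{eq:feasible}. By \eqref{eq:tight}, any function that satisfies \eqref{eq:feasible} and is pointwise at most $f$ equals $f$. Thus $f=g_S$. If a vertex $z$ of $G$ suspended $S$, then $d(z,\cdot)\le f$, and $f$ would be real for the same reason. So $S$ is unsuspended. Conversely, every unsuspended maximal 2-set $S$ is the set of real neighbors of a Helly vertex, as in Lemma~\ref{lem:induced}. That vertex must be $g_S$. Since $T$ has at most $n$ nodes, the size bound follows.

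It remains to find the edges between Helly vertices. Let $S\ne S'$ be unsuspended maximal 2-sets. Let $S^+$ follow $S$ on the path of $T$ from $S$ to $S'$, and fix any $v\in S\setminus S^+$. We claim that
\begin{equation}\label{eq:adjacent}
g_S\text{ is adjacent to }g_{S'}\quad\Longleftrightarrow\quad g_{S'}(v)\le2.
\end{equation}
The forward implication holds because $g_S(v)=1$. Suppose that $g_{S'}(v)\le2$, and let $w\in S'\setminus S$. Then $d(v,w)\le3$, so some $b\in N[w]$ has $d(v,b)\le2$. The clique tree shows that $S\cap S^+$ separates $v$ from $w$ in $G^2$. Hence $b\in S$. Every vertex of $S'$ is therefore within distance one of $S$, and so $g_S\le g_{S'}+1$. Lemma~\ref{lem:distance} now gives \eqref{eq:adjacent}.

The algorithm computes $G^2$ by breadth-first searches in $O(nm)$ time, and then $T$ in $O(n^2)$ time. For each node $S$, it computes $g_S$ by one more search, and tests whether $S$ is suspended by counting $|N[z]\cap S|$ for all $z$. This takes $O(m)$ time per node. It fixes a vertex of $S\setminus S^+$ for each oriented edge $(S,S^+)$ of $T$, in $O(n^2)$ total time. Finally, it traverses $T$ from each node and decides each adjacency by \eqref{eq:adjacent} in constant time. The total is $O(nm)$.
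\end{proof}

The size bound is optimal up to an additive constant. For $n\ge7$, join $i,j\in\{1,\dots,n\}$ when $|i-j|\in\{2,3\}$. Then $d(i,j)\le2$ exactly when $|i-j|\le6$. So the square is chordal, and the maximal 2-sets are the $n-6$ blocks of seven consecutive integers. None is suspended, as all degrees are at most four. The hull has $2n-6$ vertices.

For sparse graphs the running time is also essentially optimal, under a standard hypothesis. The randomized \emph{Orthogonal Vectors Conjecture} says that for every $\varepsilon>0$ there is a $c$ with the following property. No bounded-error algorithm decides in time $O(N^{2-\varepsilon})$ whether two sets $A,B$ of $N$ binary vectors of length $\lceil c\log N\rceil$ contain an orthogonal pair $(a,b)\in A\times B$. The proof below combines the known reduction to the diameter of split graphs~\cite{BCH} with random isolation in the spirit of~\cite{VV}.

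\begin{proposition}
Under this conjecture, there is no $\varepsilon>0$ such that hulls of square-chordal graphs can be constructed in $O(m^{2-\varepsilon})$ time. This holds even for inputs whose hull has at most $n+2$ vertices.
\end{proposition}
\begin{proof}
Given $A$ and $B$, take a clique consisting of the coordinates and two more vertices $a^*,b^*$. Add a vertex for each vector, adjacent to the coordinates where the vector is $1$. Join $a^*$ to $A$ and $b^*$ to $B$. This graph has $O(N\log N)$ edges, and its pairs at distance more than two are exactly the orthogonal pairs. If there is at most one such pair, the square is complete or complete minus an edge. Then the graph is square-chordal and, by Theorem~\ref{thm:square}, has at most two Helly vertices. Its hull has a universal vertex exactly when there is no orthogonal pair.

For $1\le i,j\le\lceil\log_2N\rceil+1$, sample $A_i\subseteq A$ and $B_j\subseteq B$ independently, keeping vectors with probabilities $2^{-i}$ and $2^{-j}$. A sampling rate between $1/(4q)$ and $1/(2q)$ keeps exactly one of $q$ given elements with probability at least $1/8$. Apply this first to the vectors of $A$ that have an orthogonal partner, and then to the partners of the survivor. If an orthogonal pair exists, then with probability at least $1/64$ some instance $(A_i,B_j)$ has exactly one.

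Run the supposed algorithm on the graphs of all these instances, stopping each run at its time bound. Answer yes if some run fails to return a graph with a universal vertex. There are no false positives, and a constant number of repetitions gives bounded error. The time is $N^{2-\varepsilon}(\log N)^{O(1)}$, where we may assume $\varepsilon<1$. This contradicts the conjecture.
\end{proof}

\section{Permutation graphs with exponentially large injective hulls}\label{sec:perm}

A \emph{permutation graph} is given by two linear orders of its vertices. Two vertices are adjacent when the orders disagree on them. As in the lower bounds of~\cite{GDL}, we find many pairs at distance three from which one vertex each can be chosen freely to form a 2-set.

\begin{theorem}\label{thm:perm}
For every $k\ge2$ there is a permutation graph $G$ on $n=4k$ vertices with $|V(\calH(G))|\ge2^{n/4}$.
\end{theorem}
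\begin{proof}
Take the two orders
\begin{gather*}
q_k,x_k,\ q_{k-1},x_{k-1},\ \dots,\ q_1,x_1,\qquad p_1,y_1,\ p_2,y_2,\ \dots,\ p_k,y_k,\\
p_1,x_1,\ p_2,x_2,\ \dots,\ p_k,x_k,\qquad q_k,y_k,\ q_{k-1},y_{k-1},\ \dots,\ q_1,y_1.
\end{gather*}
The vertices $x_i$ form a clique, the vertices $y_i$ form a clique, and no edge joins these cliques. The vertex $p_j$ is adjacent to $x_i$ exactly when $j\le i$, and to $y_i$ exactly when $j>i$. The vertex $q_j$ is adjacent to $x_i$ exactly when $j\ge i$, and to $y_i$ exactly when $j<i$. Thus $G$ is connected and $d(x_i,y_i)\ge3$. For $i\ne j$, the vertices $x_i$ and $y_j$ have a common neighbor, namely $p_i$ if $j<i$ and $q_i$ if $j>i$.

Each of the $2^k$ ways to choose one vertex from every pair $\{x_i,y_i\}$ therefore gives a 2-set. Each of these sets is suspended by a vertex of $\calH(G)$. No vertex suspends two of them, since it would be within distance one of both $x_i$ and $y_i$ for some $i$.
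\end{proof}

\section{Conclusion}

A proper hereditary class is closed under Hellification exactly when its members are $6$-chordal and it is closed under suspending unsuspended maximal 2-sets. AT-free, cocomparability, and $P_5$-free graphs are closed. Hulls of square-chordal graphs can be constructed in polynomial time, while hulls of permutation graphs can be exponentially large.

By Corollary~\ref{cor:largest}, one largest proper hereditary class is closed under Hellification. It contains the chordal, distance-hereditary, AT-free, and $P_5$-free graphs, as well as $C_6$. By Lemma~\ref{lem:gadget} with $r=5$, it omits some weakly chordal $P_6$-free graph. We do not have a structural description of this class. What are its minimal forbidden induced subgraphs, and can its members be recognized in polynomial time?

\end{document}
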